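\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb R}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\ul}{{\rm ul}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\nh}{\nabla_{\h}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\divh}{\operatorname{div}_{\h}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Existence without vertical regularity]
{Existence without vertical regularity for the 3-D anisotropic Navier-Stokes equations}
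\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct weak solutions of the 3-D incompressible Navier-Stokes equations with only horizontal viscosity from finite energy data that have no regularity in the vertical variable. The solution exists locally in time for every such datum in $L^p_\h(L^\infty_\vv)$, $2\le p\le\infty$, and globally if the datum is small in the scaling invariant space $L^2_\h(L^\infty_\vv)$. This removes the half vertical derivative required in the existence theorems of Chemin, Desjardins, Gallagher and Grenier and of Paicu. The solutions satisfy the energy equality, are strong limits of Leray solutions as the vertical viscosity vanishes, and are unique for generic data.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study the existence of solutions with rough initial data for the incompressible Navier-Stokes system with anisotropic viscosity:
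\begin{equation}\label{NS}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u-\Delta_\nu u+\nabla P=0,\qquad (t,x)\in\R^+\times\R^3,\\
&\dive u=0,\\
&u|_{t=0}=u_0.
\end{aligned}\right.
\end{equation}
Here $u=(u^\h,u^3)$ is the velocity, $P$ is the pressure, and $\Delta_\nu=\Delta_\h+\nu^2\p_3^2$ with $\Delta_\h=\p_1^2+\p_2^2$. We refer to \eqref{NS} as $(NS_\nu)$ when $0<\nu\le1$, and as $(ANS)$ when $\nu=0$.

The model comes from oceanography and meteorology, where the vertical eddy viscosity is smaller than the horizontal one by several orders of magnitude; see \cite{CDGGbook,Ped}. Its smooth solutions satisfy
\begin{equation}\label{energy}
\|u(t)\|_{L^2}^2+2\int_0^t\bigl(\|\nh u\|_{L^2}^2+\nu^2\|\p_3u\|_{L^2}^2\bigr)\,ds=\|u_0\|_{L^2}^2 .
\end{equation}
By a \emph{weak solution} on $[0,T]$ we mean a divergence free field $u\in C_w([0,T];L^2)$, with $\nh u$ and $\nu\p_3u$ in $L^2(]0,T[\times\R^3)$, which solves \eqref{NS} in the sense of distributions.

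\smallskip

For $\nu>0$, no derivative of the datum is needed to solve \eqref{NS}. Leray \cite{Leray} obtained global weak solutions for $u_0\in L^2$, and regular solutions up to a time of order $\|u_0\|_{L^\infty}^{-2}$ when $u_0$ is also bounded. Kato \cite{Kato} treated the scaling invariant Lebesgue space $L^3$, and Maekawa and Terasawa \cite{MT} its uniformly local version.

For $\nu=0$ these arguments break down. The identity \eqref{energy} gives no compactness in $x_3$, and the horizontal heat flow cannot recover the derivative in $\p_3(u^3u^\h)$. The theory of $(ANS)$ has therefore been built on vertical regularity. Let $H^{0,s}=L^2(\R^2;H^s(\R))$. Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} proved local existence in $H^{0,s}$ for $s>\frac12$, and global existence for small data. Iftimie \cite{Iftimie} proved uniqueness in this class. Paicu \cite{Paicu} reached the critical Besov space $\mathcal B^{0,\frac12}$, and Chemin and Zhang \cite{CZ} allowed a negative horizontal index. The smallness condition was relaxed further in \cite{LPZ,PZ}; see also \cite{FWW} for fractional horizontal dissipation in Sobolev spaces. To our knowledge, every existence theorem for $(ANS)$ assumes vertical regularity. In the works above it amounts to at least half a derivative, which excludes even a small jump of $u_0^\h$ across a horizontal plane.

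\smallskip

Half a derivative is what is needed for the embedding
\begin{equation}\label{embed}
H^{0,s}\subset\mathcal B^{0,\frac12}\subset L^2_\h(L^\infty_\vv),\qquad s>\tfrac12,
\end{equation}
where
$$\|g\|_{L^p_\h(L^\infty_\vv)}=\|g^*\|_{L^p(\R^2)},\qquad g^*(x_\h)=\operatorname*{ess\,sup}_{x_3\in\R}|g(x_\h,x_3)|.$$
The norm of $L^2_\h(L^\infty_\vv)$ is invariant under the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ of \eqref{NS}. This raises the question whether $(ANS)$, like $(NS_\nu)$, can be solved under an assumption on the size of $u_0$ alone. Our first result gives a positive answer.

\begin{thm}\label{thm1}
There are absolute constants $\e_0,C>0$ with the following property. Let $T>0$, $c\ge0$ and $0\le f\in L^2(\R^2)$ satisfy
\begin{equation}\label{small}
\e:=\|f\|_{L^2(\R^2)}+c\sqrt T\le\e_0,
\end{equation}
and let $\cD$ be the set of divergence free $u_0\in L^2(\R^3)$ such that
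\begin{equation}\label{data}
|u_0(x)|\le f(x_\h)+c\quad\text{for a.e. }x\in\R^3.
\end{equation}
For every $u_0\in\cD$, the system $(ANS)$ has a weak solution $u\in C([0,T];L^2)$ which satisfies \eqref{energy} and
\begin{equation}\label{XT}
\|u\|_{X_T}:=\|u\|_{L^2_T(L^\infty)}+\sup_{0<t\le T}\Bigl(\sqrt t\,\|u(t)\|_{L^\infty}+\sup_{y\in\R^2}\|u(t)^*\|_{L^2(B(y,\sqrt T))}\Bigr)\le C\e .
\end{equation}
In particular, let $u_0\in L^2(\R^3)$ be divergence free.
\begin{enumerate}
\item If $u_0\in L^p_\h(L^\infty_\vv)$ for some $p\in[2,\infty]$, such a solution exists for some $T>0$. For $p>2$ one can take $T=c_p\|u_0\|_{L^p_\h(L^\infty_\vv)}^{-2/(1-2/p)}$.
\item If $\|u_0\|_{L^2_\h(L^\infty_\vv)}\le\e_0$, there is a global weak solution satisfying \eqref{energy} and
$$\|u\|_{L^2(\R^+;L^\infty)}+\sup_{t>0}\bigl(\sqrt t\,\|u(t)\|_{L^\infty}+\|u(t)\|_{L^2_\h(L^\infty_\vv)}\bigr)\le C\|u_0\|_{L^2_\h(L^\infty_\vv)}.$$
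\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item By \eqref{embed}, for finite energy data Theorem \ref{thm1} covers the classes of \cite{CDGG,Paicu}, with a weaker smallness condition. It is not comparable with \cite{CZ,LPZ,PZ}, which allow some large data but keep the half derivative.
\item The dependence on $x_3$ may be merely measurable. For example, let $u_0=g(x_3)(\nh^\perp\psi(x_\h),0)$ with $g\in L^2\cap L^\infty(\R)$. There is a global solution as soon as $\|g\|_{L^\infty}\|\nabla\psi\|_{L^2}\le\e_0$, and $g$ can be the indicator function of any set of finite measure. Every bounded vortex sheet of finite energy has a local solution, with Leray's lifespan.
\end{enumerate}
\end{rmk}

The solutions are obtained by letting the vertical viscosity go to zero. No energy is lost in this limit.

\begin{thm}\label{thm2}
Let $T$ and $u_0\in\cD$ be as in Theorem \ref{thm1}. For $0<\nu\le1$, the Leray solution $u_\nu$ of $(NS_\nu)$ is unique on $[0,T]$ and satisfies \eqref{XT} with $C$ independent of $\nu$. Every sequence $\nu\to0$ has a subsequence along which, for a solution $u$ as in Theorem \ref{thm1},
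$$\|u_\nu-u\|_{L^\infty_T(L^2)}+\|\nh(u_\nu-u)\|_{L^2_T(L^2)}+\nu\|\p_3u_\nu\|_{L^2_T(L^2)}\longrightarrow0 .$$
\end{thm}

Our last result concerns uniqueness.

\begin{thm}\label{thm3}
Equip $\cD$ with the $L^2$ distance. The data $u_0\in\cD$ for which $(ANS)$ has exactly one weak solution in $L^2_T(L^\infty)$ form a dense $G_\delta$ subset of $\cD$. This subset contains $\cD\cap H^{0,1}$, and for such data $u\in L^\infty_T(H^{0,1})$ and $\nh u\in L^2_T(H^{0,1})$.
\end{thm}

\begin{rmk}
Thus $(ANS)$ has a unique global strong solution for all data in $H^{0,1}$ that are small in $L^2_\h(L^\infty_\vv)$, however large $\p_3u_0$ is. We do not claim uniqueness for every $u_0\in\cD$. Nor do we prove the existence of global weak solutions for arbitrary data in $L^2$, which remains open.
\end{rmk}

\noindent{\bf Notations:} We write $a\lesssim b$ for $a\le Cb$, with $C$ independent of $\nu$ and of the solution. The subscripts $\h$ and $\vv$ refer to $x_\h=(x_1,x_2)$ and to $x_3$, and $L^p_T(X)=L^p(]0,T[;X)$. Indices $a,b$ run over $\{1,2\}$, indices $i,j,\ell$ run over $\{1,2,3\}$, and repeated indices are summed. A \emph{smooth solution} is one that is continuous in time with values in every $H^m(\R^3)$.

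\section{Ideas of the proof}

We need a bound in $X_T$ that is uniform in $\nu$, and a compactness argument that uses no vertical derivative of $u^\h$. In this section we decompose the pressure, state these two steps as propositions, and deduce the theorems from them.

\subsection{Decomposition of the pressure}

The term $u^3\p_3u^\h$ cannot be treated as a perturbation, but it is harmless for the maximum principle. The obstacle to the maximum principle is the pressure, because singular integrals are not bounded on spaces built on $L^\infty_\vv$.

Let $u$ be a smooth solution and $S=\p_i\p_j(u^iu^j)$, so that $-\Delta P=S$. Since $\p_3u^3=-\divh u^\h$,
\begin{equation}\label{S}
\begin{aligned}
S&=\p_a\p_b(u^au^b)+2\p_3\divh(u^3u^\h)+\p_3^2(u^3)^2\\
&=\p_a\p_b(u^au^b)+2\p_3(u^\h\cdot\nh u^3).
\end{aligned}
\end{equation}
With $\cY=(1-\Delta)^{-1}$, we write $P=P_0+\cY S=P_0+P_1+P_2$, where
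\begin{equation}\label{P}
P_0=\frac{1-e^{-|x|}}{4\pi|x|}*S,\qquad P_1=\p_a\p_b\cY(u^au^b),\qquad P_2=2\p_3\cY(u^\h\cdot\nh u^3).
\end{equation}
The third order distributional derivatives of $(1-e^{-|x|})/|x|$ are functions bounded by $C|x|^{-2}(1+|x|)^{-2}$. Hence
\begin{equation}\label{P0}
(\nabla P_0)^*\lesssim k*(u^*)^2,\qquad k(x_\h):=\int_\R\frac{dx_3}{|x|^2(1+|x|)^2},
\end{equation}
and $k$ is positive and integrable on $\R^2$.

For the third component we use the first line of \eqref{S} and the identity $\p_3^2\cY=(1-\Delta_\h)\cY-{\rm Id}$. The term $\p_3(u^3)^2$ cancels, and we find
\begin{equation}\label{u3}
(\p_t-\Delta_\nu)u^3=\divh V+V_0,
\end{equation}
with
\begin{equation}\label{V}
\begin{aligned}
V^a&=u^3u^a-2(1-\Delta_\h)\cY(u^3u^a)-\p_3\p_b\cY(u^au^b)+\p_3\p_a\cY\bigl((u^3)^2\bigr),\\
V_0&=-\p_3\cY\bigl((u^3)^2\bigr)-\p_3P_0 .
\end{aligned}
\end{equation}

We call the operators $\cY$ and $\p_\ell\p_a\cY$ \emph{admissible}. They are the only ones that occur in $P_1$, $\nh P_2$ and $V$; the operator $\p_3^2\cY$ does not. A vertical derivative falling on an admissible operator can be exchanged for a horizontal derivative of its argument, and the latter is controlled by the dissipation.

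\subsection{The uniform bound}

Set
$$M(t,x_\h)=\sum_{i=1}^3u^i(t)^*(x_\h).$$
We say that a function $W\ge0$ on $\R^2$ is \emph{slowly varying at scale $\rho$} if
$$W(x_\h)\le e^{|x_\h-x_\h'|/(8\rho)}\,W(x'_\h)\quad\text{for all }x_\h,x'_\h .$$
The main estimate says that $M$ lies below the 2-D heat flow, up to a quadratic error.

\begin{prop}\label{prop1}
Let $0<\nu\le1$, and let $u$ be a smooth solution of $(NS_\nu)$ on $[t_0,t_0+\tau]$ with $\tau\le\rho^2$. Assume that $|u(t,x)|\le W(x_\h)\le\rho^{-1}$ on this interval, where $W$ is slowly varying at scale $\rho$. Then, with $k_\rho=\rho^{-2}k(\cdot/\rho)$,
\begin{equation}\label{step}
M(t)\le e^{(t-t_0)\Delta_\h}M(t_0)+C\rho\,k_\rho*W^2,\qquad t_0\le t\le t_0+\tau .
\end{equation}
\end{prop}

The heat flow in \eqref{step} carries the constant $1$. This allows us to iterate over infinitely many time scales, which gives the next result.

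\begin{prop}\label{prop2}
Let $0<\nu\le1$, let \eqref{small} hold, and let $u_0\in\cD$ belong to every $H^m$. Then $(NS_\nu)$ has a smooth solution on $[0,T]$, and $\|u\|_{X_T}\le C\e$.
\end{prop}

These propositions are proved in Sections \ref{sec4} and \ref{sec5}. The related idea of estimating the velocity in high Lebesgue norms, in which the vertical transport drops out, was used by Cao, Li and Titi \cite{CLT} for the primitive equations with horizontal viscosity. There the nonlocal part of the pressure is independent of $x_3$.

\subsection{Compactness and proof of the theorems}

In Section \ref{sec6} we prove the following.

\begin{prop}\label{prop3}
Let $0\le\nu_n\le1$ with $\nu_n\to0$, and let $u_n$ be weak solutions of \eqref{NS} with $\nu=\nu_n$ on $[0,T]$ which satisfy \eqref{energy}. Assume that $(u_n)$ is bounded in $L^2_T(L^\infty)$ and that $u_n(0)\to u_0$ in $L^2$. Then a subsequence converges in $C([0,T];L^2)$ to a weak solution $u\in L^2_T(L^\infty)$ of $(ANS)$ which satisfies \eqref{energy}. Moreover $\nh u_n\to\nh u$ and $\nu_n\p_3u_n\to0$ in $L^2_T(L^2)$.
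\end{prop}

We use three classical facts for fixed $\nu>0$; see \cite{Leray,RRS}, whose energy arguments apply to $\Delta_\nu$ as they do to $\Delta$.
\begin{itemize}
\item Data in $\bigcap_mH^m$ generate a smooth solution, which continues as long as it remains bounded.
\item Smooth solutions whose data converge in $L^2$ have a subsequence that converges in $C_w([0,T];L^2)$ to a Leray solution.
\item A Leray solution in $L^2_T(L^\infty)$ satisfies \eqref{energy} and is the only Leray solution with its datum.
\end{itemize}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Mollify $u_0$ with a smooth probability density. The result satisfies \eqref{data} with $f$ replaced by an average of its translates, so \eqref{small} is preserved. Proposition \ref{prop2} gives smooth solutions bounded by $C\e$ in $X_T$.

The spatial norms in \eqref{XT} are convex and lower semicontinuous on $L^2$, hence weakly lower semicontinuous. By Fatou's lemma, \eqref{XT} therefore passes to limits in $C_w([0,T];L^2)$. Removing the mollification for fixed $\nu$, we obtain the assertions on $u_\nu$. Proposition \ref{prop3} then yields the solution $u$ and the convergence in Theorem \ref{thm2}.

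For assertion (1), take $f=u_0^*\mathbf 1_{\{u_0^*>c\}}$ with $c$ so large that $\|f\|_{L^2}\le\e_0/2$, and $\sqrt T=\e_0/(2c)$. For $2<p<\infty$ the stated lifespan follows from $\|f\|_{L^2}^2\le c^{2-p}\|u_0^*\|_{L^p}^p$. For $p=\infty$ take $c=\|u_0\|_{L^\infty}$. For assertion (2), take $f=u_0^*$ and $c=0$. Every $T$ is then allowed, and we conclude by a diagonal extraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For a smooth solution of $(NS_\nu)$, horizontal integrations by parts give
\begin{align*}
\frac12\frac d{dt}\|\p_3u\|_{L^2}^2+\|\nh\p_3u\|_{L^2}^2
&\le-\int(\p_3u^\h\cdot\nh u)\cdot\p_3u\,dx+\int\divh u^\h\,|\p_3u|^2dx\\
&\lesssim\|u\|_{L^\infty}\|\p_3u\|_{L^2}\|\nh\p_3u\|_{L^2}.
\end{align*}
If $u_0\in\cD\cap H^{0,1}$, Gronwall's lemma applies uniformly to the approximations used above. The solution $u$ therefore has the stated regularity.

Let $v\in L^2_T(L^\infty)$ be another weak solution with this datum, and put $w=v-u$. Lemma \ref{lemA}, with drift $v$, $R=0$ and $G=-w\cdot\nabla u\in L^1_T(L^2)$, gives
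$$\|w(t)\|_{L^2}^2+2\int_0^t\|\nh w\|_{L^2}^2ds=-2\int_0^t\!\!\int\bigl(w^\h\cdot\nh u+w^3\p_3u\bigr)\cdot w\,dx\,ds .$$
We integrate by parts in the first term. In the second we use
$$\|w^3\|^2_{L^\infty_\vv(L^2_\h)}+\|w\|_{L^2_\vv(L^4_\h)}^2\lesssim\|w\|_{L^2}\|\nh w\|_{L^2},$$
which holds because $\dive w=0$. The spatial integral is then bounded by
$$C\bigl(\|u\|_{L^\infty}+\|\p_3u\|_{L^2_\vv(L^4_\h)}\bigr)\|w\|_{L^2}\|\nh w\|_{L^2}.$$
The factor in parentheses belongs to $L^2(]0,T[)$, so $w=0$.

For $K\in\mathbb N$, $K\ge1$, let $\mathcal N_K$ be the set of $u_0\in\cD$ that have two weak solutions of norm at most $K$ in $L^2_T(L^\infty)$, at distance at least $1/K$ in $C([0,T];L^2)$. Such solutions satisfy \eqref{energy} by Lemma \ref{lemA}. Hence $\mathcal N_K$ is closed, by Proposition \ref{prop3} with $\nu_n=0$. The uniqueness set is the complement of $\bigcup_K\mathcal N_K$, so it is a $G_\delta$. It contains $\cD\cap H^{0,1}$, which is dense in $\cD$ because mollification in $x_3$ preserves \eqref{data}.
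\end{proof}

\section{Weighted anisotropic inequalities}\label{sec3}

Throughout this section we fix $\nu,\tau\in\,]0,1]$ and a point $y\in\R^3$. No constant depends on them. Let
$$\om(x)=\exp\Bigl(-\tfrac14\sqrt{1+|x-y|^2}\Bigr).$$
Then $|\nabla\om|+|\nabla^2\om|\lesssim\om$ and $\om(x)\le e^{|x-x'|/4}\om(x')$. We write $\|\cdot\|_q$ for the norm of $L^q(]0,\tau[\times\R^3)$, and
$$\cG F(t)=\int_0^te^{(t-s)\Delta_\nu}F(s)\,ds .$$

\begin{lem}\label{lem1}
Let $1<q<\infty$, $\varpi\in\{\om,\om^2\}$ and $m\in\{0,1,2\}$. Then
$$\|\varpi\nabla^m\cY F\|_{L^q(\R^3)}\le C_q\|\varpi F\|_{L^q(\R^3)},\qquad\|\varpi\nh^m\cG F\|_q\le C_q\|\varpi F\|_q .$$
\end{lem}

\begin{proof}
Let $g=\cY F$. The kernel $e^{-|x|}/(4\pi|x|)$ and its gradient remain integrable after multiplication by $e^{|x|/2}$. Young's inequality thus gives the cases $m=0,1$. The case $m=2$ follows from the Calder\'on-Zygmund estimate applied to
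$$(1-\Delta)(\varpi g)=\varpi F-2\nabla\varpi\cdot\nabla g-g\Delta\varpi .$$

Now let $g=\cG F$. Young's inequality bounds $\varpi g$, $\varpi\nh g$ and $\nu\varpi\p_3g$ in the same way. Moreover
$$(\p_t-\Delta_\nu)(\varpi g)=\varpi F-2\nh\varpi\cdot\nh g-2\nu^2\p_3\varpi\,\p_3g-g\Delta_\nu\varpi .$$
We conclude by the maximal regularity estimate $\|\nh^2z\|_q\le C_q\|(\p_t-\Delta_\nu)z\|_q$, valid when $z(0)=0$. For $\nu=1$ it is classical \cite{LSU}, and rescaling $x_3$ shows that $C_q$ does not depend on $\nu$.
\end{proof}

We introduce the norms
$$\|F\|_\cA=\|\om^2F\|_{20}+\|\om^2F\|_{\frac43}+\|\om^2\nh F\|_{\frac43},\qquad
\|F\|_\cB=\|(\om^2F)^*\|_{L^6(]0,\tau[\times\R^2)} .$$
The first involves no vertical regularity, while the second controls the supremum in $x_3$.

\begin{lem}\label{lem2}
For every admissible operator $\cK$,
\begin{equation}\label{AB}
\|\cK F\|_\cB+\|\cK\nh^2\cG F\|_\cB\lesssim\|F\|_\cA .
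\end{equation}
\end{lem}

\begin{proof}
We integrate the inequality $(g^*)^6\le6\int_\R|g|^5|\p_3g|\,dx_3$ in $(t,x_\h)$. H\"older's inequality gives
$$\|g^*\|_{L^6(]0,\tau[\times\R^2)}^6\le6\|g\|_{20}^5\|\p_3g\|_{\frac43}.$$
Take $g=\om^2\cK F$. Lemma \ref{lem1} bounds $\|g\|_{20}$ and $\|(\p_3\om^2)\cK F\|_{4/3}$ by $C\|F\|_\cA$. It also bounds $\|\om^2\p_3\cK F\|_{4/3}$. This is immediate for $\cK=\cY$, and otherwise we write
$$\p_3(\p_\ell\p_a\cY F)=\p_3\p_\ell\cY(\p_aF).$$
This proves the estimate of the first term in \eqref{AB}. The second follows from it, since $\|\nh^2\cG F\|_\cA\lesssim\|F\|_\cA$ by Lemma \ref{lem1}.
\end{proof}

The norm $\cB$ is strong enough to give bounds at the point $y$, even in the presence of a drift.

\begin{lem}\label{lem3}
Let $0<t\le\tau$.
\begin{enumerate}
\item One has $|\cG F(t,y)|+|\nh\cG F(t,y)|\lesssim\|F\|_\cB$.
\item Let $\cL=\p_t+B\cdot\nabla-\Delta_\nu$, where $B$ is smooth with bounded derivatives and $|B|\le1$. Let $z$ be bounded and uniformly continuous on $[0,\tau]\times\R^3$, and smooth with bounded derivatives on $[\delta,\tau]\times\R^3$ for each $\delta>0$. If $z(0)\le0$, then
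$$z(t,y)\le C\bigl\|\sqrt s\,\cL z\bigr\|_\cB ,$$
where $s$ denotes the time variable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The kernel of $e^{\sigma\Delta_\nu}$ is the product of a horizontal and a vertical Gaussian. For $\sigma,\nu\le1$, the vertical one has bounded integral against $e^{|x_3|/2}$. H\"older's inequality in $x_\h$ therefore gives
$$|e^{\sigma\Delta_\nu}F(y)|+|\nh e^{\sigma\Delta_\nu}F(y)|\lesssim\sigma^{-\frac23}\|(\om^2F)^*\|_{L^6(\R^2)} .$$
Since $\sigma^{-2/3}\in L^{6/5}(]0,1[)$, the claim follows.

(2) Let $U(t,s)$ be the propagator of $\cL$ on bounded continuous functions. It preserves order and constants. Given a bounded Lipschitz function $F$ on $\R^3$ and $\eta>0$, put
$$\chi=\cosh(x_3-y_3),\qquad g=(F/\chi)^*,\qquad Z=\bigl(\eta+e^{(t-s)\Delta_\h}(g^2)\bigr)^{\frac12}.$$
Then $(\p_t-\Delta_\h)Z=|\nh Z|^2/Z$. Hence $\Psi=e^{3(t-s)}\chi Z$ satisfies
$$\frac{\cL\Psi}{\Psi}=3+\frac{|\nh Z|^2}{Z^2}+\frac{B^\h\cdot\nh Z}{Z}+B^3\frac{\chi'}\chi-\nu^2\ge3-\frac14-1-1>0 .$$
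Also $|F|\le\Psi$ at time $s$. The maximum principle gives $|U(t,s)F|\le\Psi$. We evaluate at $y$ and let $\eta\to0$. H\"older's inequality and the bound $e^{-|x_\h-y_\h|/2}\chi^{-1}\lesssim\om^2$ yield
\begin{equation}\label{U}
|U(t,s)F(y)|\le e^3\bigl(e^{(t-s)\Delta_\h}(g^2)\bigr)^{\frac12}(y_\h)\lesssim(t-s)^{-\frac16}\|(\om^2F)^*\|_{L^6(\R^2)} .
\end{equation}
We now write Duhamel's formula for $z$ on $[\delta,t]$ and let $\delta\to0$. This gives
$$z(t,y)\le C\int_0^t(t-s)^{-\frac16}s^{-\frac12}\bigl\|(\om^2\sqrt s\,\cL z(s))^*\bigr\|_{L^6(\R^2)}\,ds .$$
The function $(t-s)^{-1/6}s^{-1/2}$ is bounded in $L^{6/5}(]0,t[)$ uniformly for $t\le1$, which finishes the proof.
\end{proof}

\begin{rmk}
The barrier $Z$ is the analytic form of a familiar argument for diffusions with bounded drift, namely Girsanov's formula followed by the Cauchy-Schwarz inequality. No derivative of $B$ and no vertical diffusion enter \eqref{U}.
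\end{rmk}

\section{Proof of Proposition \ref{prop1}}\label{sec4}

The scaling of \eqref{NS} does not change $\nu$, so we may assume $t_0=0$ and $\rho=1$. Put $A=(k*W^2)^{1/2}$. This function is slowly varying at scale $1$, and $W\lesssim A\lesssim1$. By \eqref{P0} and the exponential decay of the kernel of $\p_3\cY$,
\begin{equation}\label{point}
|u|\le1,\qquad|u|\lesssim A,\qquad|\nabla P_0|+|V_0|\lesssim A^2 .
\end{equation}
Fix $y\in\R^3$, let $A_0=A(y_\h)$, and use the notation of Section \ref{sec3}. Since $\om A\le A_0e^{-|x-y|/8}$,
\begin{equation}\label{A0}
\|\om A\|_{L^q(\R^3)}\lesssim A_0\quad(1\le q\le\infty),\qquad\|A^2\|_\cB\lesssim A_0^2 .
\end{equation}
It suffices to prove
\begin{equation}\label{goal}
|u^i(t,y)|\le\bigl(e^{t\Delta_\h}u^i(0)^*\bigr)(y_\h)+CA_0^2,\qquad i=1,2,3 .
\end{equation}
Indeed, \eqref{step} follows by taking the supremum over $y_3$ and summing over $i$.

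\begin{lem}\label{lem4}
One has $\|\om\nh u\|_2\lesssim A_0$ and $\|u\otimes u\|_\cA\lesssim A_0^2$.
\end{lem}

\begin{proof}
Testing \eqref{NS} with $\om^2u$ gives
\begin{align*}
\frac12\frac d{dt}\|\om u\|_{L^2}^2+\|\om\nh u\|_{L^2}^2
\le\int\Bigl(&\frac{|u|^2}2\bigl(\Delta_\nu\om^2+u\cdot\nabla\om^2\bigr)\\
&+(\cY S)\,u\cdot\nabla\om^2-\om^2u\cdot\nabla P_0\Bigr)dx .
\end{align*}
By Lemma \ref{lem1}, $\|\om\cY S\|_{L^2}\lesssim\|\om\,u\otimes u\|_{L^2}\lesssim A_0$. So the right-hand side is at most $CA_0^2$, by \eqref{point} and \eqref{A0}. Integrating in time gives the first bound. The second follows from \eqref{point}, \eqref{A0} and
$$\|\om^2\nh(u\otimes u)\|_{\frac43}\lesssim\|\om u\|_4\|\om\nh u\|_2 .\qedhere$$
\end{proof}

\begin{lem}\label{lem5}
The estimate \eqref{goal} holds for $i=3$. Moreover
\begin{equation}\label{G}
\bigl\|\sqrt t\,u^\h\cdot\nh u^3\bigr\|_\cA\lesssim A_0^2 .
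\end{equation}
\end{lem}

\begin{proof}
By \eqref{u3}, $u^3=\theta+\cG(\divh V+V_0)$ with $\theta=e^{t\Delta_\nu}u^3(0)$. Clearly $|\theta|\le e^{t\Delta_\h}u^3(0)^*$. By \eqref{V}, $V-u^3u^\h$ is a linear combination of admissible operators applied to entries of $u\otimes u$. Lemmas \ref{lem2} and \ref{lem4}, together with \eqref{point} and \eqref{A0}, give
$$\|V\|_\cB+\|V_0\|_\cB\lesssim A_0^2 .$$
Now \eqref{goal} for $i=3$ follows from Lemma \ref{lem3}(1).

We next claim that
\begin{equation}\label{du3}
\|\sqrt t\,\om\nh u^3\|_4+\|\sqrt t\,\om\nh u^3\|_{20}+\|\sqrt t\,\om\nh^2u^3\|_2\lesssim A_0 .
\end{equation}
For $q\in\{4,20\}$, Lemmas \ref{lem1} and \ref{lem4} and the bound $|u|\le1$ give
\begin{align*}
\|\om\nh(u^3-\theta)\|_q&\lesssim\|\om V\|_q+\|\om V_0\|_q\lesssim\|\om\,u\otimes u\|_q+A_0\lesssim A_0,\\
\|\om\nh^2(u^3-\theta)\|_2&\lesssim\|\om\divh V\|_2+\|\om V_0\|_2\lesssim\|\om\nh(u\otimes u)\|_2+A_0\lesssim A_0 .
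\end{align*}
For the linear part, $|\nh\theta|\lesssim t^{-1/2}A$, which handles the first two norms in \eqref{du3}. For the third we use
\begin{gather*}
\frac d{dt}\|\om\theta\|_{L^2}^2+2\|\om\nh\theta\|_{L^2}^2\le C\|\om\theta\|_{L^2}^2,\\
\frac d{dt}\bigl(t\|\om\nh\theta\|_{L^2}^2\bigr)+2t\|\om\nh^2\theta\|_{L^2}^2\le C\|\om\nh\theta\|_{L^2}^2 .
\end{gather*}
Together they give $\|\sqrt t\,\om\nh^2\theta\|_2\lesssim\|\om\theta(0)\|_{L^2}\lesssim A_0$. This proves \eqref{du3}.

Finally, H\"older's inequality bounds the left-hand side of \eqref{G} by a constant times
\begin{multline*}
\|\om u\|_\infty\|\sqrt t\,\om\nh u^3\|_{20}+\|\om u\|_4\|\om\nh u^3\|_2\\
+\|\om\nh u\|_2\|\sqrt t\,\om\nh u^3\|_4+\|\om u\|_4\|\sqrt t\,\om\nh^2u^3\|_2 .
\end{multline*}
Each product is at most $CA_0^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
It remains to prove \eqref{goal} for a fixed $i\in\{1,2\}$. The term $\p_iP_1$ is too singular to be used as a source. We remove it with a corrector, in the spirit of Zvonkin's transformation \cite{Zv}. Let $\phi=\cG\p_iP_1$. Then
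$$\p_\ell\phi=(\p_\ell\p_i\cY)\,\p_a\p_b\cG(u^au^b),$$
and $\p_\ell\p_i\cY$ is admissible. Lemmas \ref{lem2}, \ref{lem3}(1) and \ref{lem4} give
\begin{equation}\label{phi}
|\phi(t,y)|\lesssim\|P_1\|_\cB\lesssim A_0^2,\qquad\|\nabla\phi\|_\cB\lesssim A_0^2 .
\end{equation}

Let $\Theta=e^{t\Delta_\h}u^i(0)^*$ and $z_\pm=\pm(u^i+\phi)-\Theta$. Since $u^i(0)^*$ is bounded and Lipschitz, $z_\pm$ satisfy the assumptions of Lemma \ref{lem3}(2). With $\cL=\p_t+u\cdot\nabla-\Delta_\nu$, and because $\Theta$ does not depend on $x_3$,
$$\cL z_\pm=\pm\bigl(u\cdot\nabla\phi-\p_iP_2-\p_iP_0\bigr)-u^\h\cdot\nh\Theta .$$
We estimate the terms in turn. By \eqref{phi} and $|u|\le1$, we have $\|u\cdot\nabla\phi\|_\cB\lesssim A_0^2$. Next, $\p_iP_2=2\p_3\p_i\cY(u^\h\cdot\nh u^3)$, so Lemma \ref{lem2} and \eqref{G} give $\|\sqrt t\,\p_iP_2\|_\cB\lesssim A_0^2$. Lastly
$$|\p_iP_0|+\sqrt t\,|u^\h\cdot\nh\Theta|\lesssim A^2,$$
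and \eqref{A0} applies. Lemma \ref{lem3}(2) therefore yields $z_\pm(t,y)\le CA_0^2$. Combined with \eqref{phi}, this is \eqref{goal}.
\end{proof}

\section{Proof of Proposition \ref{prop2}}\label{sec5}

We iterate Proposition \ref{prop1} in time-weighted norms of Kato's type \cite{Kato,MT}. By scaling we may assume $T=1$. For functions on $\R^2$, set
$$\|g\|_{L^q_\ul}=\sup_{y\in\R^2}\|g\|_{L^q(B(y,1))},\qquad\Lambda_\rho(x_\h)=\rho^{-2}e^{-|x_\h|/(8\rho)} .$$
Young's inequality, applied to the restrictions of $\Lambda_\rho$ to unit squares, gives
\begin{equation}\label{young}
\|\Lambda_\rho*g\|_{L^q_\ul}\lesssim\rho^{\frac2q-\frac2p}\|g\|_{L^p_\ul},\qquad1\le p\le q<\infty,\quad0<\rho\le1 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop2}]
Let $u$ be the smooth solution, defined on its maximal interval $[0,T^*[$. For $0<t\le1$ with $t<T^*$, let
$$W_t(x_\h)=\sup_{\frac t4\le s\le t}\ \sup_{x'_\h\in\R^2}e^{-\frac{|x_\h-x'_\h|}{8\sqrt t}}M(s,x_\h'),\qquad\beta(t)=t^{\frac16}\|W_t\|_{L^3_\ul}.$$
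Thus $W_t$ is the smallest function that is slowly varying at scale $\sqrt t$ and dominates $M$ on $[t/4,t]$. The function $\beta$ is continuous, and $\beta(t)=O(t^{1/6})$ as $t\to0$. Since $W_t$ is slowly varying,
\begin{equation}\label{Linf}
\sqrt t\,\|W_t\|_{L^\infty}\le C_1\beta(t).
\end{equation}

\noindent{\bf Step 1.} An inequality for $\beta$.

Fix $t$ and assume that $C_1\beta\le1$ on $]0,t]$. Put $\rho=\sqrt t$, and for integers $n\ge0$ put
$$t_n=4^{-n}t,\qquad\rho_n=\sqrt{t_n},\qquad E_n=C\rho_n\,k_{\rho_n}*W_{t_n}^2,$$
with $C$ as in \eqref{step}. By \eqref{Linf}, Proposition \ref{prop1} applies on each interval $[t_{n+1},t_n]$. We iterate it and use that $M(t_n)\to M(0)$ uniformly. For $s\in[t/4,t]$ we obtain
$$M(s)\le e^{s\Delta_\h}M(0)+E_0+\sum_{n\ge1}e^{(s-t_n)\Delta_\h}E_n .$$
For times in $[3t/16,t]$ the heat kernel is bounded by $C\Lambda_\rho$. This covers the first term and those with $n\ge2$. For $n=0,1$ we have $E_n(x_\h)\le e^{|x_\h-x'_\h|/(2\rho)}E_n(x'_\h)$, so that $e^{\sigma\Delta_\h}E_n\lesssim E_n\lesssim\Lambda_\rho*E_n$ for $0\le\sigma\le t$. The convolution of $\Lambda_\rho$ with a nonnegative function is slowly varying at scale $\rho$. We conclude that
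\begin{equation}\label{W}
W_t\lesssim\Lambda_\rho*\Bigl(M(0)+\sum_{n\ge0}E_n\Bigr).
\end{equation}
Because $k\in L^1$,
\begin{equation}\label{En}
\|E_n\|_{L^{3/2}_\ul}\lesssim\rho_n\|W_{t_n}\|_{L^3_\ul}^2=2^{-\frac n3}\rho^{\frac13}\beta(t_n)^2 .
\end{equation}
Also $M(0)\le3(f+c)$. From \eqref{young}, \eqref{W} and \eqref{En} we get
\begin{equation}\label{beta}
\beta(t)\le C_2\,\alpha(t)+C_2\sum_{n\ge0}2^{-\frac n3}\beta(4^{-n}t)^2,\qquad
\alpha(t):=t^{\frac16}\bigl(\|\Lambda_{\sqrt t}*f\|_{L^3(\R^2)}+c\bigr).
\end{equation}

\noindent{\bf Step 2.} The contribution of the datum.

Young's inequality gives $\alpha(t)\lesssim\e$ for $t\le1$. We have $\dot H^{1/3}(\R^2)\subset L^3(\R^2)$ and $|\widehat{\Lambda_1}(\xi)|\lesssim(1+|\xi|)^{-3}$. Hence
$$\int_0^\infty t^{\frac13}\|\Lambda_{\sqrt t}*f\|_{L^3}^2\frac{dt}t\lesssim\int_{\R^2}|\widehat f(\xi)|^2\int_0^\infty\frac{(t|\xi|^2)^{\frac13}}{(1+t|\xi|^2)^3}\frac{dt}t\,d\xi\lesssim\|f\|_{L^2}^2 .$$
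Therefore
\begin{equation}\label{alpha}
\|\alpha\|_{L^\infty(]0,1[)}+\|\alpha\|_{L^2(]0,1[,\,dt/t)}\le C_3\e .
\end{equation}

\noindent{\bf Step 3.} Conclusion of the proof.

Fix $\beta_0>0$ with $C_1\beta_0\le1$ and $C_2\beta_0\sum_n2^{-n/3}\le\frac12$, and let $\e_0=\beta_0/(4C_2C_3)$. Suppose that $\beta\le\beta_0$ on $]0,T']$, where $T'\le1$ and $T'<T^*$. The norms of $\beta$ in $L^\infty(]0,T'[)$ and in $L^2(]0,T'[,dt/t)$ are finite, and they do not increase when $\beta(t)$ is replaced by $\beta(4^{-n}t)$. So \eqref{beta} and \eqref{alpha} imply
\begin{equation}\label{boot}
\|\beta\|_{L^\infty(]0,T'[)}+\|\beta\|_{L^2(]0,T'[,\,dt/t)}\le2C_2C_3\e\le\beta_0/2 .
\end{equation}
By continuity, \eqref{boot} holds for every $T'\le1$ with $T'<T^*$.

By \eqref{Linf}, $\|u(t)\|_{L^\infty}\le C_1t^{-1/2}\beta(t)$. This shows that $T^*>1$, and it bounds the first two terms of \eqref{XT}. For the last term, \eqref{young}, \eqref{W} and \eqref{En} give
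$$\|M(t)\|_{L^2_\ul}\lesssim\|M(0)\|_{L^2_\ul}+\sum_{n\ge0}2^{-\frac n3}\beta(t_n)^2\lesssim\e .\qedhere$$
\end{proof}

\section{Proof of Proposition \ref{prop3}}\label{sec6}

We show that oscillations which are absent at $t=0$ cannot appear later. Arguments of this kind go back to DiPerna and Lions \cite{DL}; see also Lions and Masmoudi \cite{LM}. What makes one work here is that the Reynolds stress of the sequence is purely horizontal.

\begin{proof}[Proof of Proposition \ref{prop3}]
\noindent{\bf Step 1.} The weak limit.

By \eqref{energy} and the inequality $\|u_n\|_{L^4}^4\le\|u_n\|_{L^\infty}^2\|u_n\|_{L^2}^2$, the sequence is bounded in $L^4(]0,T[\times\R^3)$. Hence $\p_tu_n$ is bounded in $L^2_T(H^{-1})$. After extraction, $u_n\to u$ in $C_w([0,T];L^2)$ and weakly in $L^4$, and $\nh u_n\rightharpoonup\nh u$ in $L^2$. Fatou's lemma gives $u\in L^2_T(L^\infty)$.

Let $w_n=u_n-u$. Since $\p_3u_n^3=-\divh u_n^\h$, the component $u_n^3$ is bounded in $L^2_T(H^1)$. By the Aubin-Lions lemma, $w_n^3\to0$ in $L^2_{\rm loc}$. After a further extraction,
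$$w_n^3w_n\rightharpoonup0,\qquad w_n^aw_n^b\rightharpoonup R^{ab}\qquad\text{in }L^2(]0,T[\times\R^3).$$
Also $\nu_n^2\p_3u_n\to0$ in $L^2$. Writing $R^a=(R^{a1},R^{a2},0)$, we obtain
$$\p_tu+\p_j(u^ju)-\Delta_\h u+\nabla P=-\p_aR^a .$$
Lemma \ref{lemA} gives, for every $t\le T$,
\begin{equation}\label{mean}
\|u(t)\|_{L^2}^2+2\int_0^t\|\nh u\|_{L^2}^2ds=\|u_0\|_{L^2}^2+2\int_0^t\!\!\int R^{ab}\p_au^b\,dx\,ds .
\end{equation}

\noindent{\bf Step 2.} Strong convergence.

We subtract \eqref{mean} from the identity \eqref{energy} for $u_n$ and use the weak convergences. For each fixed $t$,
\begin{multline*}
\|w_n(t)\|_{L^2}^2+2\int_0^t\bigl(\|\nh w_n\|_{L^2}^2+\nu_n^2\|\p_3u_n\|_{L^2}^2\bigr)ds\\
=-2\int_0^t\!\!\int w_n^aw_n^b\,\p_au^b\,dx\,ds+o(1).
\end{multline*}
Only a horizontal derivative appears on the right. Moving it onto $w_n$, we bound the spatial integral by $C\|u\|_{L^\infty}\|w_n\|_{L^2}\|\nh w_n\|_{L^2}$. Consequently
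\begin{multline}\label{defect}
\|w_n(t)\|_{L^2}^2+\int_0^t\bigl(\|\nh w_n\|_{L^2}^2+\nu_n^2\|\p_3u_n\|_{L^2}^2\bigr)ds\\
\le C\int_0^t\|u\|_{L^\infty}^2\|w_n\|_{L^2}^2ds+o(1).
\end{multline}
The function $d(t)=\limsup_n\|w_n(t)\|_{L^2}^2$ is bounded. By \eqref{defect} and Fatou's lemma, $d(t)\le C\int_0^t\|u\|_{L^\infty}^2d\,ds$. Hence $d=0$, and $R=0$. Thus $u$ is a weak solution of $(ANS)$, and \eqref{mean} becomes \eqref{energy}. Using \eqref{defect} once more gives the convergence of $\nh u_n$ and of $\nu_n\p_3u_n$.

By \eqref{energy}, both $u_n$ and $u$ belong to $C([0,T];L^2)$. The nonincreasing functions $\|u_n(t)\|_{L^2}$ converge pointwise to a continuous function, hence uniformly. Since $u([0,T])$ is compact in $L^2$, the scalar products $(u_n(t),u(t))_{L^2}$ also converge uniformly. Therefore $u_n\to u$ in $C([0,T];L^2)$.
\end{proof}

\appendix
\section{An energy identity}

The next lemma rests on the commutator estimate of \cite{DL}, used in the vertical variable only. For energy equality criteria for $(ANS)$ we refer to \cite{YWW}, and to \cite{DW} in dimension two. We include the short proof of the linear version that we need.

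\begin{lem}\label{lemA}
Let $v,w\in L^4(]0,T[\times\R^3)$ be divergence free, with $\nh v,\nh w\in L^2_T(L^2)$ and $w\in C_w([0,T];L^2)$. Let $R^1,R^2\in L^2_T(L^2)$ and $G\in L^1_T(L^2)$ be vector fields such that
$$\p_tw+\p_j(v^jw)-\Delta_\h w+\nabla P=G-\p_aR^a .$$
Then, for all $t\le T$,
$$\|w(t)\|_{L^2}^2+2\int_0^t\|\nh w\|_{L^2}^2ds=\|w(0)\|_{L^2}^2+2\int_0^t\!\!\int\bigl(G\cdot w+R^a\cdot\p_aw\bigr)dx\,ds .$$
\end{lem}

\begin{proof}
In this proof all Lebesgue norms are taken on $]0,T[\times\R^3$. Let $J_\delta$ be a standard mollifier in $x_3$ at scale $\delta$, and let $w_\delta=J_\delta w$. Then $w_\delta\in L^\infty_T(L^2)\cap L^2_T(H^1)$ is divergence free, and $\p_tw_\delta\in L^2_T(H^{-1})+L^1_T(L^2)$. We may therefore test the mollified equation with $w_\delta$. The linear terms converge as $\delta\to0$ to those in the statement.

Since $\int v\cdot\nabla|w_\delta|^2dx=0$ for almost every time, the transport term equals
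$$-\int_0^t\!\!\int r^j_\delta\cdot\p_jw_\delta\,dx\,ds,\qquad r_\delta^j=J_\delta(v^jw)-v^jw_\delta .$$
For $j=1,2$, we have $r_\delta^j\to0$ in $L^2$, while $\p_jw_\delta$ is bounded in $L^2$. For $j=3$, we use $\p_3v^3=-\divh v^\h\in L^2$ to get
$$\|r^3_\delta\|_{L^{4/3}}\lesssim\delta\|\p_3v^3\|_{L^2}\|w\|_{L^4}.$$
Moreover $\delta\|\p_3w_\delta\|_{L^4}\to0$, because $w\in L^4$. So the transport term tends to zero.
\end{proof}

\end{document}
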